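\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\hh}{{\mathrm{\scriptscriptstyle H}}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Exact Minimax Optimality of SDP\\ in Phase Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Zhang proved that the SDP relaxation of phase synchronization, with Gaussian noise of level $\sigma$ and sampling probability $p$, has squared error at most $(1+o(1))\frac{\sigma^2}{2np}$. This is the minimax risk with its exact constant. We give a short proof of their theorem. The SDP solution is compared with one explicit rank-one matrix, built from the linearized likelihood. A single application of Cauchy--Schwarz shows that the two differ by a lower-order term, and the constant then comes from the variance of a Gaussian vector. No iteration, fixed-point equation or preliminary error bound is needed. The proof gives a smaller $o(1)$ term and a smaller failure probability than the original one. It also covers the MLE, and its main lemma yields the optimal error exponent of the SDP for $\mathbb{Z}_2$ synchronization.
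\end{abstract}

\section{Introduction}

In phase synchronization \cite{singer}, unknown phases $z_1^*,\dots,z_n^*\in\mathbb{C}_1=\{x\in\mathbb{C}:|x|=1\}$ are measured through
\begin{equation}\label{eq:model}
Y_{jk}=z_j^*\bar z_k^*+\sigma W_{jk},\qquad 1\le j<k\le n.
\end{equation}
Here $W_{jk}\sim\mathcal{CN}(0,1)$, meaning that its real and imaginary parts are independent $\mathcal{N}(0,\frac12)$. The entry $Y_{jk}$ is available only when $A_{jk}=1$, where $A_{jk}\sim\mathrm{Bernoulli}(p)$. All these variables are independent. We extend $A$ and $W$ to Hermitian matrices with zero diagonal and put $Y=z^*z^{*\hh}+\sigma W$. A common rotation of the phases cannot be detected, so the error of an estimator is measured by
\[
\ell(\wh z,z)=\min_{a\in\mathbb{C}_1}\frac1n\|\wh z-az\|^2 .
\]
The maximum likelihood estimator (MLE) maximizes $z^\hh(A\circ Y)z$ over $\mathbb{C}_1^n$. Its semidefinite programming (SDP) relaxation is
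\begin{equation}\label{eq:sdp}
\max_{Z=Z^\hh\in\mathbb{C}^{n\times n}}\Tr((A\circ Y)Z)\quad\text{subject to}\quad Z\succeq0\ \text{ and }\ Z_{jj}=1\text{ for all }j.
\end{equation}
The \emph{rounding} of a feasible matrix is the vector $\wh z$ with $\wh z_j=u_j/|u_j|$, where $u$ is any leading eigenvector of that matrix. When $u_j=0$, any $\wh z_j\in\mathbb{C}_1$ is allowed.

For $\sigma^2=o(np)$, the minimax risk under $\ell$ is at least $(1-o(1))\frac{\sigma^2}{2np}$, and the MLE attains this value if also $np\gg\log n$ \cite{gz21}. For $p=1$, the relaxation returns the MLE when $\sigma^2\lesssim\sqrt n$ \cite{bbs}, and in fact when $\sigma^2\lesssim n/\log n$ \cite{zb}. Gao and Zhang \cite{gz22} showed that the SDP is optimal even where it is not known to be tight. We prove their main theorem in the following form.

\begin{thm}\label{thm:intro}
Suppose $\frac{np}{\sigma^2}\to\infty$ and $\frac{np}{\log n}\to\infty$. For some $\delta=o(1)$, with probability at least $1-n^{-9}$, every maximizer $\wh Z$ of \eqref{eq:sdp} and its rounding $\wh z$ satisfy
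\[
\frac1{n^2}\fnorm{\wh Z-z^*z^{*\hh}}^2\le(1+\delta)\frac{\sigma^2}{np},
\qquad
\ell(\wh z,z^*)\le(1+\delta)\frac{\sigma^2}{2np}.
\]
\end{thm}

Theorem 1.1 of \cite{gz22} is the same statement with the larger failure probability $n^{-8}+\exp(-(np/\sigma^2)^{1/4})$. Our non-asymptotic version, Theorem \ref{thm:main}, also contains Theorems 2.2 and 2.3 of \cite{gz22}. It reduces the order of $\delta$ from $(\frac{\sigma^2+\log n}{np})^{1/4}$ to $(\frac{\sigma^2+\log n}{np})^{1/2}$.

To our knowledge, \cite{gz22} has the only earlier proof in this generality. It treats a factor of $\wh Z$ as a fixed point of a lifted power iteration, and proves a contraction inequality by expanding each normalized coordinate and counting the coordinates where the expansion fails. A separate crude bound places $\wh Z$ in the region of contraction, and a second coordinatewise analysis handles the rounding. For $p=1$, Zhang \cite{z25} later showed that $\wh Z$ is exponentially close to the MLE, by combining fixed points with a leave-one-out argument. Error bounds based on the graph Laplacian, such as those of \cite{mb}, give the right rate but not the constant.

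Our proof uses only that $\wh Z$ is feasible and has an objective value at least that of $\wt z\wt z^\hh$, where
\begin{equation}\label{eq:oracle}
\wt z_j=z_j^*e^{i\theta_j},\qquad
\theta_j=\frac{\sigma}{np}\im\sum_{k=1}^nA_{jk}\bar z_j^*W_{jk}z_k^* .
\end{equation}
Given $A$, the vector $\theta$ is Gaussian, and $\frac1n\|\theta\|^2$ concentrates at $\frac{\sigma^2}{2np}$. So $\wt z$ has the optimal error, and it remains to show that $\wh Z$ and $\wh z$ are closer to $\wt z$ by an order of magnitude. Constant factors are harmless in this second task, and that is why the proof is short. An approximate dual certificate for $\wt z$ bounds the distance by Cauchy--Schwarz, and the rounding costs only a triangle inequality.

Several ingredients have a history. Exact dual certificates for \eqref{eq:sdp} are the basis of \cite{bbs,zb}. Inexact certificates, and the tangent-space decomposition that we use with them, are standard in compressed sensing \cite{gross,cp}. The closest argument is that of Fei and Chen \cite{fc} for $\mathbb{Z}_2$ synchronization and block models. They use the certificate of the truth to control all feasible matrices that score at least as well as the truth. The vector $\theta$ is the main error term in \cite{gz21,gz22}, and comparison with a first-order approximation was used for the spectral method in \cite{z24}. What we add is a certificate centered at \eqref{eq:oracle}, with a truncated diagonal that keeps it valid for all $\sigma^2=o(np)$.

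\paragraph{Paper Organization.}
Section \ref{sec:main} states three lemmas and the theorem that they imply. Sections \ref{sec:mle} and \ref{sec:z2} give consequences for the MLE and for $\mathbb{Z}_2$ synchronization; neither is needed for Theorem \ref{thm:intro}. All proofs are in Section \ref{sec:pf}. The only outside results used are three general probability inequalities, stated in Section \ref{sec:aux}.

\paragraph{Notation.}
We write $\|x\|$ and $\|x\|_4$ for the $\ell_2$ and $\ell_4$ norms of a vector. For a matrix $B$, we write $B^\hh$, $\fnorm B$ and $\opnorm B$ for its conjugate transpose, Frobenius norm and operator norm. The entrywise product is $\circ$, and $\diag(r)$ is the diagonal matrix with diagonal $r$. The all-ones vector is $\one$, and $P=I_n-\frac1n\one\one^\T$. For real $x$, $x_+=\max(x,0)$. The letters $c,C$ denote positive absolute constants that may change between occurrences. Throughout, $n\ge2$ and
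\[
\eta=\sqrt{\frac{\sigma^2+\log n}{np}} .
\]

\section{Main Results}\label{sec:main}

\subsection{Problem Settings}

Every feasible matrix can be written as $Z=V^\hh V$, where $V\in\mathbb{C}^{n\times n}$ has unit columns. As in \cite{gz22}, the loss of such a factor is
\[
\ell(V,z)=\min_{a\in\mathbb{C}^n:\|a\|=1}\frac1n\fnorm{V-az^\hh}^2 .
\]
We treat all three losses at once. For a feasible $Z$, with any fixed factor $V$ and rounding $\wh z$, and for $z\in\mathbb{C}_1^n$, let
\[
\rho(Z,z)=\max\left\{\frac{\fnorm{Z-zz^\hh}}{\sqrt{2n}},\ \sqrt{n\,\ell(V,z)},\ \sqrt{n\,\ell(\wh z,z)}\right\}.
\]
The goal is to show $\rho(\wh Z,z^*)\le(1+C\eta)\sigma/\sqrt{2p}$.

Let $\Gamma=\diag(z^*)$. Replacing $(Y,Z,V,\wh z,z^*)$ by $(\Gamma^\hh Y\Gamma,\Gamma^\hh Z\Gamma,V\Gamma,\Gamma^\hh\wh z,\one)$ preserves feasibility, the objective, the losses and the law of the noise. We may therefore assume $z^*=\one$. Let $D=\diag(A\one)$ be the degree matrix, and define
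\begin{equation}\label{eq:M}
M=\frac{D-A\circ Y}{np},\qquad
\varepsilon=\opnorm{M-P},\qquad
h=-M\one=\frac{\sigma}{np}(A\circ W)\one .
\end{equation}
Write $h=\xi+i\theta$ with $\xi,\theta\in\mathbb{R}^n$. This $\theta$ is the one in \eqref{eq:oracle}, and $\wt z_j=e^{i\theta_j}$.

Feasible matrices all have the same diagonal. Hence, for any $r\in\mathbb{R}^n$, the SDP minimizes $\Tr((M+\diag(r))Z)$. In particular, for every $z\in\mathbb{C}_1^n$,
\begin{equation}\label{eq:basic}
\Tr(S\wh Z)\le z^\hh Sz,\qquad\text{where } S=M+\diag(r).
\end{equation}

\subsection{A Certificate Lemma}

If $Sz=0$ and $S$ is positive definite on $z^\perp$, then \eqref{eq:basic} forces $\wh Z=zz^\hh$. The first lemma is a stable form of this fact.

\begin{lemma}\label{lem:cert}
Let $z\in\mathbb{C}_1^n$ and $\kappa>0$. Let $S$ be Hermitian, with $x^\hh Sx\ge\kappa\|x\|^2$ for all $x\perp z$. Then every feasible $Z$ with $\Tr(SZ)\le z^\hh Sz$ satisfies
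\[
\rho(Z,z)\le\frac{8\|Sz\|}{\kappa}.
\]
\end{lemma}

We apply it with $z=\wt z$. Moving from $\one$ to $\wt z$ cancels the imaginary part of $M\one=-\xi-i\theta$ to first order, and the choice $r=\xi$ would cancel the real part. When $\sigma^2\gg np/\log n$, however, some entries of $\xi$ are negative enough to destroy positive definiteness. We therefore truncate $\xi$ from below, which has only a second-order cost.

\begin{lemma}\label{lem:construct}
Suppose $\varepsilon\le\frac15$. Let $S=M+\diag(r)$ with $r_j=\max(\xi_j,-\frac14)$. Then
\[
x^\hh Sx\ge\tfrac12\|x\|^2\ \text{ for all }x\perp\wt z,
\qquad\text{and}\qquad
\|S\wt z\|\le\varepsilon\|\theta\|+2\|h\|_4^2 .
\]
\end{lemma}

\subsection{Statistical Optimality of SDP}

Both lemmas are deterministic. Together with the triangle inequality, they show that
\begin{equation}\label{eq:det}
\rho(\wh Z,\one)\le(1+16\varepsilon)\|\theta\|+32\|h\|_4^2
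\qquad\text{whenever }\varepsilon\le\tfrac15 .
\end{equation}
The right side consists of three norms of explicit random quantities, none of which involves $\wh Z$.

\begin{lemma}\label{lem:random}
There are $c,C>0$ such that, if $\eta\le c$, then with probability at least $1-n^{-9}$,
\[
\varepsilon\le C\eta,\qquad
\|\theta\|\le(1+C\eta)\frac{\sigma}{\sqrt{2p}},\qquad
\|h\|_4^2\le C\eta\frac{\sigma}{\sqrt p}.
\]
\end{lemma}

Substituting these bounds into \eqref{eq:det} gives the main result.

\begin{thm}\label{thm:main}
There are $c,C>0$ such that, if $\eta\le c$, the following holds with probability at least $1-n^{-9}$. Every maximizer $\wh Z=\wh V^\hh\wh V$ of \eqref{eq:sdp} and its rounding $\wh z$ satisfy
\[
\max\left\{\frac{1}{2n^2}\fnorm{\wh Z-z^*z^{*\hh}}^2,\ \ell(\wh V,z^*),\ \ell(\wh z,z^*)\right\}
\le(1+C\eta)\frac{\sigma^2}{2np}.
\]
\end{thm}

The hypotheses of Theorem \ref{thm:intro} say exactly that $\eta\to0$, so that theorem follows with $\delta=C\eta$.

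\section{Implications on MLE and Low-Rank Relaxations}\label{sec:mle}

The optimality of $\wh Z$ enters the proof only through \eqref{eq:basic} with $z=\wt z$. Theorem \ref{thm:main} therefore holds, on the same event, for every feasible matrix whose objective value is at least that of $\wt z\wt z^\hh$. Since $\wt z\wt z^\hh$ has rank one, this includes the global maximizers of \eqref{eq:sdp} under the extra constraint $\mathrm{rank}(Z)\le k$, for every $k\ge1$. The case $k=1$ recovers the bound $(1+o(1))\frac{\sigma^2}{2np}$ for the MLE from \cite{gz21}, and $k\ge2$ covers the Burer--Monteiro relaxations \cite{bm}. The contraction inequality of \cite{gz22} also describes the iterates of the generalized power method, a separate question that we do not address.

\section{SDP for $\mathbb{Z}_2$ Synchronization}\label{sec:z2}

Now let $z^*\in\{-1,1\}^n$ and $W_{jk}\sim\mathcal{N}(0,1)$ in \eqref{eq:model}, with $\sigma>0$. Restrict \eqref{eq:sdp} to real matrices, and take the factor, the rounding and the alignment $a$ in both losses to be real. In this model $\theta=0$, so $\wt z=z^*$ and the truncation is the only source of error. Lemma \ref{lem:cert}, with the truncation level moved close to $-1$, recovers Theorem 4.2 of \cite{gz22}. The case $p=1$ is due to \cite{fc}.

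\begin{thm}\label{thm:z2}
There are $c,C>0$ such that, if $\eta\le c$, the following holds with probability at least $1-n^{-9}-\exp(-\sqrt{np/\sigma^2})$. Every maximizer $\wh Z=\wh V^\T\wh V$ of the real SDP and its rounding $\wh z$ satisfy
\[
\max\left\{\frac{1}{n^2}\fnorm{\wh Z-z^*z^{*\T}}^2,\ \ell(\wh V,z^*),\ \ell(\wh z,z^*)\right\}
\le\exp\left(-(1-C\eta)\frac{np}{2\sigma^2}\right).
\]
If also $\sigma^2\le(1-C\eta)\frac{np}{2\log n}$, then $\wh Z=z^*z^{*\T}$ with the same probability guarantee.
\end{thm}

\section{Proofs}\label{sec:pf}

\subsection{Some Standard Inequalities}\label{sec:aux}

\begin{lemma}[Matrix Bernstein inequality, Theorem 1.4 of \cite{tropp}]\label{lem:bern}
Let $X_l$ be finitely many independent, centered, Hermitian $n\times n$ matrices with $\opnorm{X_l}\le K$ and $\opnorm{\sum_l\mathbb{E}X_l^2}\le v$. For $s>0$,
\[
\mathbb{P}\Big(\Big\|\sum_lX_l\Big\|_{\rm op}\ge s\Big)\le2n\exp\Big(-\frac{s^2/2}{v+Ks/3}\Big).
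\]
\end{lemma}

\begin{lemma}[Gaussian concentration, Theorem 5.6 of \cite{blm}]\label{lem:conc}
If $G$ is a standard Gaussian vector and $F$ is $L$-Lipschitz, then $F(G)\le\mathbb{E}F(G)+Ls$ with probability at least $1-e^{-s^2/2}$, for every $s>0$.
\end{lemma}

\begin{lemma}[Special case of Theorem 3.1 of \cite{bvh}]\label{lem:bvh}
Let $B\in\{0,1\}^{n\times n}$ have at most $m$ ones in each row and column. If $X$ has independent entries $X_{jk}\sim\mathcal{N}(0,B_{jk})$, then $\mathbb{E}\opnorm X\le C(\sqrt m+\sqrt{\log n})$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:cert}}

Put $Q=I_n-\frac1nzz^\hh$, $\Delta=Z-zz^\hh$, and $t=\Tr(QZ)=n-\frac1nz^\hh Zz\in[0,n]$. We show that $\rho(Z,z)\le4\sqrt t$ and that $\sqrt t\le2\|Sz\|/\kappa$.

\paragraph{Step 1: The losses are controlled by $t$.}
Since $\fnorm Z\le\Tr(Z)=n$,
\begin{equation}\label{eq:Delta}
\fnorm\Delta^2\le2n^2-2z^\hh Zz=2nt .
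\end{equation}
Since $\|Vz\|^2=z^\hh Zz$, we also have
\[
n\,\ell(V,z)=2n-2\|Vz\|=2n\big(1-\sqrt{1-t/n}\big)\le2t.
\]
For the rounding, scale the leading eigenvector so that $\|u\|^2=n$. Its eigenvalue satisfies $\lambda\ge\frac1nz^\hh Zz=n-t$. Let $s=\frac1nu^\hh Qu=1-|z^\hh u|^2/n^2\in[0,1]$. From $Z\succeq\frac\lambda nuu^\hh$ we get $t\ge\lambda s\ge ns-t$. Thus, for the best $a\in\mathbb{C}_1$,
\[
\|u-az\|^2=2n\big(1-\sqrt{1-s}\big)\le2ns\le4t .
\]
We finish with the usual projection argument (see, e.g., \cite{boumal}). As $\wh z_j$ is a point of $\mathbb{C}_1$ nearest to $u_j$,
\[
|\wh z_j-az_j|\le|\wh z_j-u_j|+|u_j-az_j|\le2|u_j-az_j|.
\]
Hence $n\,\ell(\wh z,z)\le16t$, and $\rho(Z,z)\le4\sqrt t$.

\paragraph{Step 2: A bound for $t$.}
Let
\[
R=S-QSQ=\tfrac1nz(Sz)^\hh+\tfrac1n(QSz)z^\hh .
\]
The two summands have orthogonal column spaces, so $\fnorm R^2\le\frac2n\|Sz\|^2$. We have $QSQ\succeq\kappa Q$, $Qz=0$ and $\Tr(S\Delta)\le0$. By Cauchy--Schwarz and \eqref{eq:Delta},
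\[
\kappa t\le\Tr(QSQZ)=\Tr(QSQ\Delta)=\Tr(S\Delta)-\Tr(R\Delta)
\le\fnorm R\fnorm\Delta\le2\|Sz\|\sqrt t .
\]
Therefore $\sqrt t\le2\|Sz\|/\kappa$. \qed

\subsection{Proof of Lemma \ref{lem:construct}}

Let $w=\wt z-\one$, so that $|w_j|\le|\theta_j|$. Since $h=-(M-P)\one$, we have $\|w\|\le\|h\|\le\varepsilon\sqrt n$. If $x\perp\wt z$, then $|\one^\T x|=|w^\hh x|\le\varepsilon\sqrt n\|x\|$, and so
\[
x^\hh Sx\ge x^\hh Px-\big(\varepsilon+\tfrac14\big)\|x\|^2
\ge\big(\tfrac34-\varepsilon-\varepsilon^2\big)\|x\|^2\ge\tfrac12\|x\|^2 .
\]

Next, $\one^\T h=-\one^\T M\one$ is real because $M$ is Hermitian. Hence $\one^\T\theta=0$ and $P\theta=\theta$. Using $M\one=-\xi-i\theta$, we obtain
\[
S\wt z=(M-P)w+P(w-i\theta)+(r-\xi)+r\circ w .
\]
The first term has norm at most $\varepsilon\|\theta\|$. For the other three, we use $\opnorm P=1$ and
\[
|w_j-i\theta_j|\le\tfrac12\theta_j^2,\qquad
r_j-\xi_j=\big(-\xi_j-\tfrac14\big)_+\le\xi_j^2,\qquad
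|r_jw_j|\le|\xi_j\theta_j| ,
\]
where the middle inequality follows from $(\xi_j+\frac12)^2\ge0$. These are at most $\frac12|h_j|^2$, $|h_j|^2$ and $\frac12|h_j|^2$, respectively. The three norms therefore add up to at most $2\|h\|_4^2$. \qed

\subsection{Proof of Lemma \ref{lem:random}}\label{sec:pf-random}

\paragraph{Step 1: The graph.}
For $j<k$, let $L_{jk}=(e_j-e_k)(e_j-e_k)^\T$, where $e_1,\dots,e_n$ is the standard basis. Then $L_{jk}^2=2L_{jk}$, $\sum_{j<k}L_{jk}=nP$, and
\[
D-A-npP=\sum_{j<k}(A_{jk}-p)L_{jk}.
\]
Apply Lemma \ref{lem:bern} with $K=2$, $v=2np$ and $s=10\sqrt{np\log n}\le10\eta np$. For $c\le\frac1{10}$, it shows that with probability at least $1-n^{-10}$,
\begin{equation}\label{eq:graph}
\opnorm{D-A-npP}\le10\eta np .
\end{equation}
The diagonal entries in \eqref{eq:graph} give $D_{jj}\le m$ for all $j$, where $m=(1+10\eta)np\le2np$. From now on we condition on a graph that satisfies \eqref{eq:graph}.

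\paragraph{Step 2: The noise matrix.}
The strict upper triangle of $A\circ W$ is $(X+iX')/\sqrt2$, where $X$ and $X'$ are independent matrices as in Lemma \ref{lem:bvh}. Hence $\mathbb{E}\opnorm{A\circ W}\le C\sqrt{np}$. The entries of $X$ and $X'$ on the edges of the graph form a standard Gaussian vector $G$. The matrix $A\circ W$ is real-linear in $G$, and $\fnorm{A\circ W}=\|G\|$. So $\opnorm{A\circ W}$ is $1$-Lipschitz in $G$. By Lemma \ref{lem:conc} with $s=\sqrt{20\log n}$, with probability at least $1-n^{-10}$,
\[
\varepsilon\le10\eta+\frac{\sigma}{np}\opnorm{A\circ W}\le10\eta+\frac{C\sigma}{\sqrt{np}}\le C\eta .
\]

\paragraph{Step 3: The row sums.}
Let $g=(A\circ W)\one$, so that $h=\frac{\sigma}{np}g$. Cauchy--Schwarz in each row gives $\|g\|\le\sqrt m\|G\|$. Both $\|\im g\|$ and $\|g\|_4$ are seminorms of $G$ bounded by $\|g\|$, so they are $\sqrt m$-Lipschitz. Since $g_j\sim\mathcal{CN}(0,D_{jj})$, we have $\mathbb{E}(\im g_j)^2\le m/2$ and $\mathbb{E}|g_j|^4\le2m^2$. By Jensen's inequality and Lemma \ref{lem:conc}, with probability at least $1-2n^{-10}$,
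\[
\|\im g\|\le\sqrt m\Big(\sqrt{n/2}+\sqrt{20\log n}\Big),\qquad
\|g\|_4\le\sqrt m\Big((2n)^{1/4}+\sqrt{20\log n}\Big).
\]
Because $\frac{\log n}{n}\le\eta^2$ and $\log n\le\sqrt n$, these imply
\[
\|\theta\|\le(1+C\eta)\frac{\sigma}{\sqrt{2p}},\qquad
\|h\|_4^2\le\frac{C\sigma^2\sqrt n}{np}\le C\eta\frac{\sigma}{\sqrt p}.
\]
The total failure probability is at most $4n^{-10}$. This is at most $n^{-9}$, since $\frac{\log n}{n}\le c^2$ forces $n\ge4$. \qed

\subsection{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:z2}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on the event of Lemma \ref{lem:random}, with $c$ small enough that $\varepsilon\le\frac15$. Take $S$ from Lemma \ref{lem:construct}. By \eqref{eq:basic}, Lemma \ref{lem:cert} applies with $z=\wt z$ and $\kappa=\frac12$, and gives
\[
\rho(\wh Z,\wt z)\le16\varepsilon\|\theta\|+32\|h\|_4^2 .
\]
By the triangle inequality, replacing $\wt z$ by $\one$ increases each of the three terms in $\rho$ by at most $\|\theta\|$. For the last two terms this uses $\|\wt z-\one\|\le\|\theta\|$, and for the first it uses
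\[
\fnorm{\wt z\wt z^\hh-\one\one^\T}^2\le\sum_{j,k}(\theta_j-\theta_k)^2\le2n\|\theta\|^2 .
\]
This proves \eqref{eq:det}. Lemma \ref{lem:random} now yields $\rho(\wh Z,\one)\le(1+C\eta)\sigma/\sqrt{2p}$. Square this and divide by $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:z2}]
Again take $z^*=\one$ and use the notation \eqref{eq:M}, in which now $h=\xi$. Lemma \ref{lem:cert} and its proof hold unchanged over $\mathbb{R}$. So do Steps 1 and 2 of Section \ref{sec:pf-random}, except that $A\circ W=X+X^\T$ and the Lipschitz constant is $\sqrt2$. Thus \eqref{eq:graph} and $\varepsilon\le C_1\eta$ both hold with probability at least $1-n^{-9}$, for an absolute constant $C_1$.

Let $\tau=1-(C_1+1)\eta$, which is positive for small $c$. Let $S=M+\diag(r)$ with $r_j=\max(\xi_j,-\tau)$, so that $(S\one)_j=(-\xi_j-\tau)_+$. When $\varepsilon\le C_1\eta$, we have $x^\T Sx\ge\eta\|x\|^2$ for $x\perp\one$. By \eqref{eq:basic} and Lemma \ref{lem:cert}, each of the three losses is then at most
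\[
\frac2n\rho(\wh Z,\one)^2\le T,\qquad\text{where } T=\frac{128}{n\eta^2}\sum_{j=1}^n(-\xi_j-\tau)_+^2 .
\]

To bound $T$, condition only on a graph satisfying \eqref{eq:graph}. Each $\xi_j$ is then a centered Gaussian with variance at most $v=(1+10\eta)\frac{\sigma^2}{np}\le2\eta^2$. Put $q=e^{-\tau^2/(2v)}$. For $s\ge0$ we have $\mathbb{P}(-\xi_j-\tau>s)\le qe^{-s^2/(2v)}$, and integrating gives $\mathbb{E}(-\xi_j-\tau)_+^2\le2vq$. Hence
\[
\mathbb{E}T\le512q,\qquad\mathbb{P}(T>0)\le nq .
\]
Let $b=\sqrt{np/\sigma^2}$. Since $b\ge1/\eta$, we have $b\le\eta b^2$, and $e^b\ge512$ for small $c$. Consequently, for a suitable $C$,
\[
512qe^{b}\le qe^{2\eta b^2}\le\exp\big(-(1-C\eta)b^2/2\big).
\]
By Markov's inequality, $T\le512qe^b$ with probability at least $1-e^{-b}$, which proves the first claim. If $(1-C\eta)b^2/2\ge\log n$, the last display gives $nq\le e^{-b}$. Then $T=0$ with probability at least $1-e^{-b}$, which proves the second claim.
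\end{proof}

\end{document}
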